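# Bernstein's second theorem for vertical systems in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checa characterized the members of a square vertically parametrized system that have the maximal number of isolated zeros. We extend this to any number $s\le n$ of equations in $n$ variables, in two forms. The solution set has the generic tropical cycle if and only if a product of face resultants is nonzero. It has the generic dimension and Euler characteristic if and only if all truncated systems are regular. The second exceptional set is also a hypersurface. We compute the Newton polytope of its natural equation and bound the loss of Euler characteristic from both sides. This answers a question of Esterov on engineered complete intersections.

## 1. Introduction

### 1.1 Setting

Let $T=(\mathbb C^*)^n$, $1\le s\le n$ and $d=n-s$. Fix a matrix $C\in\mathbb C^{s\times m}$ of rank $s$ with columns $\gamma_j$, and exponents $b_1,\dots,b_m\in\mathbb Z^n$. The associated *vertical system*, or *engineered complete intersection*, is
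$$F_u(x)=\sum_{j=1}^m u_jx^{b_j}\gamma_j,\qquad u\in\mathbb C^m .$$
Let $V_u\subset T$ be its zero scheme. Let $[V_u]$ be the sum of the $d$-dimensional irreducible components of $V_u$, with their multiplicities. The system is *consistent* if $V_u\ne\emptyset$ for generic $u$.

Call $J\subset\{1,\dots,m\}$ independent, or a basis, if $(\gamma_j)_{j\in J}$ is. Write $b_J=\sum_{j\in J}b_j$, and put
$$\Delta_i=\operatorname{conv}\{b_J: J\text{ independent},\ |J|=i\},\qquad \Delta=\Delta_s,\qquad P_i=\Delta_i-\Delta_{i-1}.$$
The $P_i$ are virtual polytopes.

Let $\Gamma$ be a nonempty face of $\Delta$, possibly $\Delta$ itself. Choose $w\in\mathbb Z^n$ such that $\Gamma$ is the face $\Delta^w$ on which $w$ is minimal, and choose a basis $J$ with $b_J\in\Gamma$. Row-reduce $C=(c_{ij})$ so that the columns in $J$ form the identity matrix, and index the rows by $J$. Replace $c_{ij}$ by zero whenever $\langle w,b_j\rangle>\langle w,b_i\rangle$. The resulting matrix $C^\Gamma$ defines the *truncated system* $F^\Gamma_u$, with zero scheme $V_u^\Gamma\subset T$. Up to row operations it depends only on $\Gamma$ (§2.2).

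Call $u$ *nondegenerate* if, for every face $\Gamma$, the Jacobian of $F_u^\Gamma$ has rank $s$ at every point of $V_u^\Gamma$. Let $D\subset\mathbb C^m$ be the set of degenerate parameters.

Let $R_\Gamma$ be the closure of $\{u:V_u^\Gamma\neq\emptyset\}$. If $R_\Gamma$ is a hypersurface, let $\operatorname{Res}_\Gamma$ be its irreducible equation. Otherwise put $\operatorname{Res}_\Gamma=1$. A hypersurface always means a closed set of pure codimension one.

### 1.2 Previous results

For generic $u$, the signed Euler characteristic $(-1)^d\chi(V_u)$ equals
$$N=\sum_{k_i\ge1,\ k_1+\dots+k_s=n}\operatorname{MV}(P_1[k_1],\dots,P_s[k_s]).\tag{1}$$
Here MV is the normalized mixed volume and $P[k]$ denotes $k$ copies of $P$. This formula is due to Esterov [E2, E3], and this description of the $\Delta_i$ is due to Kaveh, Khovanskii and Spink [KKS]. The latter also show that all nondegenerate fibres are diffeomorphic. For $s=n$, $N$ is the generic root count, and other formulas for it appear in [HR, F+, Ch].

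The following is known about which parameters are exceptional.

* For $s=n$, Checa [Ch, Theorem A] extends Bernstein's second theorem [Be]: there are $N$ isolated zeros, counted with multiplicity, if and only if a certain homogeneous ideal has no zeros on the toric boundary. On each boundary orbit, the local generators of that ideal restrict to a truncated system. So the condition says that $V_u^\Gamma=\emptyset$ for every proper face $\Gamma$.
* Checa and Kaihnsa [CK] study resultants of vertical systems. Their codimension formula decides combinatorially whether $\operatorname{Res}_\Gamma\neq1$.
* For sparse systems with independent coefficients, Esterov [E1] proved that $D$ is a hypersurface equal to the bifurcation set, and computed the Newton polytope of its Euler discriminant. In [E3, §2.1] he asks for the corresponding purity statement and Newton polytope for engineered complete intersections.
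* For flat families of very affine local complete intersections, Matsubara-Heo [MH] proved that the locus where $|\chi|$ drops is empty or a hypersurface. This does not identify that locus with $D$ or with the bifurcation set. Vertical families are also not flat, since $V_0=T$.

### 1.3 New results

**Theorem A.** *Let $F$ be consistent. For $u\in\mathbb C^m$ the following are equivalent.*

(a) *The tropical cycle $\operatorname{Trop}[V_u]$ is the generic one. For $s=n$, this means that $F_u$ has $N$ isolated zeros counted with multiplicity.*

(b) *$\dim V_u^\Gamma\le d$ for every face $\Gamma$.*

(c) *$V_u^\Gamma=\emptyset$ for every face $\Gamma$ of dimension less than $s$.*

(d) *$\prod_{\dim\Gamma=s-1}\operatorname{Res}_\Gamma(u)\ne0$.*

Checa's criterion is the case $s=n$ of (a)⇔(c). Condition (d) strengthens it even in that case. The exceptional set is a hypersurface, and it is cut out by the nontrivial facet resultants alone.

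In the next two theorems we assume $\dim\Delta=n$. The general case reduces to this one by splitting off a torus factor, without changing $D$ (§2.2). Define the *defect*
$$\delta(u)=N-(-1)^d\chi(V_u).$$

**Theorem B.** *Let $F$ be consistent with $\dim\Delta=n$. Then $N>0$ and $D$ is a hypersurface. On each irreducible component $Y$ of $D$, the generic value $e_Y$ of $\delta$ is positive. For $u\in\mathbb C^m$ the following are equivalent.*

(a) *$u$ is nondegenerate.*

(b) *The family $(V_{u'})$ is topologically trivial over a neighbourhood of $u$.*

(c) *$\chi(V_{u'})$ is constant for $u'$ near $u$.*

(d) *$V_u$ is homeomorphic to the generic fibre.*

(e) *$\dim V_u\le d$ and $(-1)^d\chi(V_u)=N$.*

Following [E1], define the *Euler discriminant* $E=\prod_YE_Y^{e_Y}$, where $E_Y$ is the irreducible equation of $Y$. For $v\in\mathbb Z_{>0}^m$, write $v_J=\sum_{j\in J}v_j$ and put
$$\Delta_i^v=\operatorname{conv}\{(b_J,0),(b_J,v_J):J\text{ independent},\ |J|=i\},\qquad P_i^v=\Delta_i^v-\Delta_{i-1}^v .$$

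**Theorem C.** *Under the hypotheses of Theorem B:*

(i) *$E$ is homogeneous, and its Newton polytope is determined by*
$$\max_{\nu\in\operatorname{Newt}E}\langle v,\nu\rangle=\sum_{k_i\ge1,\ k_1+\dots+k_s=n+1}\operatorname{MV}(P_1^v[k_1],\dots,P_s^v[k_s]),\qquad v\in\mathbb Z^m_{>0}.$$

(ii) *For every $u\in D$ with $\dim V_u\le d$,*
$$1\le\max_{Y\ni u}e_Y\le\delta(u)\le\operatorname{mult}_uE .$$

In particular, a square system $F_u$ with finitely many zeros in $T$ has at least $N-\operatorname{mult}_uE$ distinct zeros. Section 7 explains precisely how these theorems answer Esterov's question.

We realize both exceptional sets as non-properness sets of maps between irreducible affine varieties, and apply Jelonek's purity theorem. For Theorem B the map comes from the likelihood equations, which were used to study Euler discriminants of hypersurface families in [TW, MH].

## 2. Preliminaries

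### 2.1 Non-properness

For a morphism $f:Z\to S$, let $\operatorname{NP}(f)$ be the set of limits in $S$ of sequences $f(z_k)$, where $z_k$ leaves every compact subset of $Z$.

Suppose that $Z$ is irreducible and affine, $S$ is a product of copies of $\mathbb C$ and $\mathbb C^*$, $\dim Z=\dim S$, and $f$ is dominant. Since $\mathbb C[S]$ is factorial, each $g\in\mathbb C[Z]$ satisfies an irreducible equation
$$q_0g^r+q_1g^{r-1}+\dots+q_r=0,\qquad q_i\in\mathbb C[S],\quad \gcd(q_0,\dots,q_r)=1.\tag{2}$$
The image of $(f,g)$ is dense in the hypersurface (2). So over a dense Zariski open subset of $S$, the roots of (2) are exactly the values of $g$ on the fibre.

**Lemma 1.** *Under these assumptions:*

(a) (Jelonek [Je]) *$\operatorname{NP}(f)$ is the union of the sets $\{q_0=0\}$, as $g$ runs over a finite set of generators of the $\mathbb C[S]$-algebra $\mathbb C[Z]$. In particular, it is empty or a hypersurface.*

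(b) *If $Z$ is smooth, then $f^{-1}(y)$ has at most $\deg f$ isolated points, counted with multiplicity. Equality holds if and only if $y\notin\operatorname{NP}(f)$.*

*Proof.* (a) If no $q_0$ vanishes at $y$, all generators are bounded over a neighbourhood of $y$, so $y\notin \operatorname{NP}(f)$. Conversely, if $y\notin \operatorname{NP}(f)$, the generators are bounded over a neighbourhood of $y$. The symmetric functions $q_i/q_0$ are then bounded near $y$, hence regular at $y$. Coprimality gives $q_0(y)\ne0$.

(b) Choose small disjoint relatively compact neighbourhoods of the isolated points. Each contains as many preimages of a nearby generic point as the multiplicity of its centre. This gives the inequality.

If $y\notin\operatorname{NP}(f)$, the fibre is compact and affine, hence finite. All nearby fibres then lie in the chosen neighbourhoods, so equality holds. Conversely, if equality holds, all nearby generic fibres lie in a fixed compact set. Since $Z$ is irreducible, their union is dense in the preimage of a neighbourhood of $y$. Hence $y\notin\operatorname{NP}(f)$. ∎

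### 2.2 Truncations as limits of linear spaces

Let $T$ act on $\mathbb C^m$ by $(x\cdot u)_j=x^{b_j}u_j$. Put $L=\ker C$ and $L_\Gamma=\ker C^\Gamma$. The incidence variety
$$\mathcal I=\{(x,u):F_u(x)=0\}=\{(x,u):x\cdot u\in L\}\cong T\times L$$
is smooth, irreducible and affine, of dimension $m+d$.

Take $\Gamma,w,J$ and the row-reduced $C$ as in §1.1. If $c_{ij}\ne0$, then $(J\setminus\{i\})\cup\{j\}$ is a basis, so $\langle w,b_j-b_i\rangle\ge0$. Thus
$$C(t)=\big(c_{ij}t^{\langle w,b_j-b_i\rangle}\big)$$
is polynomial in $t$ and has rank $s$ for all $t$. Moreover $C(0)=C^\Gamma$, and $\ker C(t)=t^{-w}L$ for $t\neq0$. Hence
$$L_\Gamma=\lim_{t\to0}t^{-w}L\tag{3}$$
in the Grassmannian. The maximal minor of $C^\Gamma$ on columns $J'$ equals that of $C$ if $b_{J'}\in\Gamma$, and is zero otherwise. So $L_\Gamma$ depends only on $\Gamma$.

Let $X$ be the closure of the $T$-orbit of $L$ in the Grassmannian. In the Plücker embedding it is a projective toric variety with polytope $\Delta$. By [GKZ, Ch. 5, §1], its orbits are the orbits $O_\Gamma$ of the points $L_\Gamma$, with
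$$\dim O_\Gamma=\dim\Gamma,\qquad \overline{O_\Gamma}=\bigcup_{\Gamma'\subset\Gamma}O_{\Gamma'}.$$
Therefore $R_\Gamma$ is the union of the subspaces $M\in\overline{O_\Gamma}$. It is irreducible, and
$$R_\Gamma=\{u:V_u^{\Gamma'}\ne\emptyset\text{ for some face }\Gamma'\subset\Gamma\},\qquad\dim R_\Gamma\le\dim\Gamma+m-s.\tag{4}$$
In particular, consistency implies $\dim\Delta\ge s$.

Let $T_\Gamma$ be the subtorus whose cocharacters are those constant on $\Gamma$. It has dimension $n-\dim\Gamma$ and multiplies each row of $F_u^\Gamma$ by a character. So if $T=T'\times T_\Gamma$, then $V_u^\Gamma$ is the product of $T_\Gamma$ and the zero scheme of the vertical system $F_u^\Gamma|_{T'}$. By the description of the minors, the truncations of this restricted system are the $F^{\Gamma'}|_{T'}$ with $\Gamma'\subset\Gamma$. Taking $\Gamma=\Delta$ gives the reduction to $\dim\Delta=n$.

**Lemma 2.** *Let $p:T\to(\mathbb C^*)^d$ be a homomorphism, and let $p_*$ be the induced map on cocharacters. Define $\Psi_p:\mathcal I\to\mathbb C^m\times(\mathbb C^*)^d$ by $\Psi_p(x,u)=(u,p(x))$. Then*
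$$\operatorname{NP}(\Psi_p)=\{(u,p(x)) : x\in V_u^{\Delta^w}\text{ for some }0\ne w\in\ker p_*\}.$$

*Proof.* By curve selection, a point $(u,y)\in\operatorname{NP}(\Psi_p)$ is the limit of $\Psi_p$ along a meromorphic arc $(t^w\tilde x(t),u(t))$ in $\mathcal I$, with $\tilde x(0)\in T$ and $w\ne0$. Convergence of $p$ along the arc forces $p_*w=0$ and $y=p(\tilde x(0))$. Since $\tilde x(t)\cdot u(t)\in t^{-w}L$, equation (3) gives $\tilde x(0)\in V_u^{\Delta^w}$.

Conversely, let $x\in V_u^{\Delta^w}$ with $0\ne w\in\ker p_*$. By (3) we can choose $u(t)\to u$ with $x\cdot u(t)\in t^{-w}L$. The arc $(t^wx,u(t))$ lies in $\mathcal I$ and leaves every compact set. Its image tends to $(u,p(x))$. ∎

## 3. Proof of Theorem A

Let $R$ be the set where (c) fails. By (4), $R=\bigcup_{\dim\Gamma=s-1}R_\Gamma$, so $R$ is closed of dimension at most $m-1$.

**(b)⇒(c).** If $\dim\Gamma<s$, then $V_u^\Gamma$ is invariant under the torus $T_\Gamma$, whose dimension exceeds $d$.

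**(c)⇒(b).** Let $Z_\Gamma=\{M\in O_\Gamma:u\in M\}$, an affine variety. We show by induction on $\dim\Gamma$ that $Z_\Gamma$ is empty or has dimension $k\le\dim\Gamma-s$. For $k=0$ this is (c). If $k\ge1$, the boundary of $Z_\Gamma$ in the projective variety $X$ has dimension $k-1$. It lies in the union of the $Z_{\Gamma'}$ with $\Gamma'\subsetneq\Gamma$, so $k-1\le\dim\Gamma-1-s$.

Now $V_u^\Gamma$ is the preimage of $Z_\Gamma$ under $x\mapsto x^{-1}L_\Gamma$. The fibres of this map have dimension $n-\dim\Gamma$, so $\dim V_u^\Gamma\le d$.

**(c)⇒(a).** Let $u\notin R$ and $\Gamma=\Delta^w$. By (b), the $s$ entries of $C(t)(x\cdot u)$ together with $t$ form a regular sequence at each of their common zeros in $T\times\mathbb C$. So the scheme defined by these $s$ entries is flat over $t=0$. Its special fibre $V_u^\Gamma$ is therefore the initial degeneration $\operatorname{in}_wV_u$.

By the definition of tropical multiplicities [MS, §3.4], $\operatorname{Trop}[V_u]$ is thus supported on the normal cones of the $s$-dimensional faces $\Gamma$. The weight of such a cone is the length of $V_u^\Gamma/T_\Gamma$. This is the number of zeros, with multiplicity, of the square vertical system $F_u^\Gamma|_{T'}$.

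Apply Lemma 2, with $p$ trivial, to this square system. Its incidence variety is proper, hence finite, over $\mathbb C^m\setminus R$. Either it is empty over this set, or it dominates $\mathbb C^m$ and Lemma 1(b) applies. In both cases the weight is independent of $u\notin R$. This proves (a).

**(c)⇒(d)** is clear. It remains to show that (a) and (d) fail when $u\in R$.

Choose $\Gamma$ with $\dim\Gamma<s$ and a point $x\in V_u^\Gamma$. Let $A_1,\dots,A_r\subset\mathbb Q^n$ be the linear spans of the normal cones of the faces of dimension at least $s$. Each $A_i$ has dimension at most $d$, while the normal cone of $\Gamma$ has dimension greater than $d$. So there is an integer vector $w\notin\bigcup A_i$ with $\Delta^w=\Gamma$.

Extend $\mathbb Qw$ to an $s$-dimensional subspace $H\subset\mathbb Q^n$ with $H\cap A_i=0$ for all $i$. This can be done one vector at a time, because a subspace of dimension less than $s$ cannot span $\mathbb Q^n$ together with $A_i$. Choose $p:T\to(\mathbb C^*)^d$ with $\ker p_*=H\cap\mathbb Z^n$.

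Every nonzero $w'\in H$ satisfies $\dim\Delta^{w'}<s$. Lemma 2 therefore gives
$$(u,p(x))\in\operatorname{NP}(\Psi_p)\subset R\times(\mathbb C^*)^d .$$
Thus $\Psi_p$ has finite fibres over the complement of $R\times(\mathbb C^*)^d$. By consistency some of them are nonempty, so $\Psi_p$ is dominant.

By Lemma 1(a), $(u,p(x))$ lies on a component of $\operatorname{NP}(\Psi_p)$ of dimension $m+d-1$. This component must equal $R_{\Gamma'}\times(\mathbb C^*)^d$, where $\dim\Gamma'=s-1$ and $R_{\Gamma'}$ is a hypersurface. Hence $\operatorname{Res}_{\Gamma'}(u)=0$, and (d) fails.

It also follows that $(u,y)\in\operatorname{NP}(\Psi_p)$ for *every* $y$. For generic $y$, the number of isolated points of $\Psi_p^{-1}(u,y)$, with multiplicity, is the degree of $p$ on the cycle $[V_u]$. (Components of larger dimension carry no isolated points of the fibre.) By Lemma 1(b), this degree is less than $\deg\Psi_p$, whereas it equals $\deg\Psi_p$ for every parameter outside $R$. The degree of $p$ on a $d$-cycle is determined by its tropicalization, because tropicalization commutes with push-forward under homomorphisms of tori [ST]. Hence (a) fails. ∎

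## 4. The degenerate set is a hypersurface

From now on, $F$ is consistent and $\dim\Delta=n$. For $a\in\mathbb C^n$ write $\omega_a=\sum_k a_k\,dx_k/x_k$. We use the following theorem of Franecki–Kapranov [FK] and Huh [Hu, Theorem 1].

**Critical point theorem.** *Let $V$ be a smooth closed subvariety of a torus, of pure dimension $k$. For generic $a$, the form $\omega_a|_V$ has exactly $(-1)^k\chi(V)$ zeros.*

By Sard's theorem, $F_u$ has Jacobian of rank $s$ along $V_u$ for generic $u$. So the theorem applies to the generic fibre.

**Lemma 3.** $N>0$.

*Proof.* Identify the tangent spaces of $T$ with $\mathbb C^n$ by logarithmic coordinates. For $0\ne w\in\mathbb Z^n$, let $\mathcal I_w\subset\mathcal I$ be the locus where the derivative of $F_u$ in direction $w$ vanishes. If $\mathcal I_w=\mathcal I$, then $\operatorname{diag}(\langle w,b_j\rangle)$ preserves $L$. Then $t^wL=L$, so $w$ is constant on $\Delta$, which is impossible.

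Hence, for very general $u$, the fibres of all the countably many $\mathcal I_w$ over $u$ have dimension less than $d$. Fix such a $u$ and a component $V$ of $V_u$. Put
$$\Lambda=\{(x,a)\in V\times\mathbb C^n:\omega_a|_{T_xV}=0\}.$$
This variety is smooth and irreducible of dimension $n$. The form $\sum a_k\,dx_k/x_k$ vanishes on it, and so does $\sum da_k\wedge dx_k/x_k$. By the critical point theorem, it suffices to show that $\Lambda\to\mathbb C^n$ is dominant.

Suppose instead that the closure $S$ of the image has dimension less than $n$. Let $\Lambda'\subset\Lambda$ be the dense open set where the map is a submersion to the smooth locus of $S$, and let $(x,a)\in\Lambda'$. The vanishing of the 2-form shows that each tangent space of the fibre of $\Lambda'$ over $a$ lies in $(T_aS)^\perp$. By dimension, it equals $(T_aS)^\perp$.

Take an irreducible algebraic curve in this fibre. Some coordinate $x_k$ is nonconstant on it. So at some point of its smooth completion, the vector $w\in\mathbb Z^n$ of orders of $x_1,\dots,x_n$ is nonzero. For $a'\in T_aS$, the form $\omega_{a'}$ vanishes on the curve, so its residue $\langle a',w\rangle$ is zero. Thus $w\in(T_aS)^\perp\subset T_xV$, that is, $(x,u)\in\mathcal I_w$.

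The image of $\Lambda'$ contains a dense open subset of $V$. We have covered it by countably many subvarieties of smaller dimension, a contradiction. ∎

Now define
$$W=\{(u,\eta)\in\mathbb C^m\times(\mathbb C^m)^\vee : u\in M\text{ and }\eta\in M^\perp\text{ for some }M\in X\},$$
$$\mu(u,\eta)=\sum_ju_j\eta_jb_j\in\mathbb C^n,\qquad W_0=W\cap\mu^{-1}(0),\qquad\pi=(u,\mu):W\to\mathbb C^m\times\mathbb C^n.$$
The set $W$ is the image, under a proper map, of a rank $m$ vector bundle over the projective variety $X$. So it is closed and irreducible, of dimension at most $m+n$. It is stable under scaling of $\eta$.

The points of $W$ coming from $M=x^{-1}L_\Gamma$ are the pairs $(u,\eta)$ with
$$F_u^\Gamma(x)=0,\qquad \eta(u')=\lambda\cdot F^\Gamma_{u'}(x)\ \text{ for all }u'\in\mathbb C^m,\tag{5}$$
for some $\lambda\in\mathbb C^s$. Here $\eta\ne0$ if and only if $\lambda\ne0$. Direct differentiation gives
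$$\omega_{\mu(u,\eta)}=\lambda\cdot d_xF_u^\Gamma\quad\text{at }x.\tag{6}$$
Consequently
$$u\in D\iff(u,\eta)\in W_0\text{ for some }\eta\ne0.\tag{7}$$

For $\Gamma=\Delta$, (5) defines a dominant map $\mathcal I\times\mathbb C^s\to W$. By (6), the points of $\mathcal I\times\mathbb C^s$ over a generic $(u,a)$ correspond to the $N$ zeros of $\omega_a|_{V_u}$. By Lemma 3, $\pi$ is dominant and $\dim W=m+n$.

**Lemma 4.** *The form $\sum\eta_j\,du_j$ vanishes on a dense open subset of each irreducible component of $W_0$. In particular, $\dim W_0\le m$.*

*Proof.* Each component is dominated by a smooth variety of triples $(x,u,\lambda)$ satisfying $F_u^\Gamma(x)=0$ and $\lambda\cdot d_xF_u^\Gamma=0$, for one fixed $\Gamma$. Differentiate the first equation along this variety and pair with $\lambda$. By the second equation, the result is $\sum\eta_j\,du_j=0$. Generic smoothness gives the first claim. The component is therefore isotropic for the symplectic form $\sum d\eta_j\wedge du_j$, so its dimension is at most $m$. ∎

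**Proposition 5.** *$\operatorname{NP}(\pi)=D\times\mathbb C^n$. Hence $D$ is a hypersurface.*

*Proof.* Suppose that $(u_k,\eta_k)\in W$, $\pi(u_k,\eta_k)\to(u,a)$ and $|\eta_k|\to\infty$. A limit point $\eta$ of $\eta_k/|\eta_k|$ is nonzero and satisfies $(u,\eta)\in W_0$. So $u\in D$ by (7).

Conversely, let $(u,\eta)\in W_0$ with $\eta\ne0$. Scaling $\eta$ shows that $(u,0)\in\operatorname{NP}(\pi)$. Now let $a\ne0$. The set $W\cap\mu^{-1}(\mathbb Ca)$ is cut out of $W$ by $n-1$ equations, so each of its components has dimension at least $m+1$. By Lemma 4, none of them lies in $W_0$. Hence there are points $(u_k,\eta_k)\to(u,\eta)$ of $W$ with
$$\mu(u_k,\eta_k)=\varepsilon_ka,\qquad 0\ne\varepsilon_k\to0.$$
The points $(u_k,\eta_k/\varepsilon_k)\in W$ tend to infinity, and their images are $(u_k,a)$. So $(u,a)\in\operatorname{NP}(\pi)$.

The last assertion follows from Lemma 1(a), since $0\in D$. ∎

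## 5. Proof of Theorem B

### 5.1 Local triviality outside $D$

We recall the standard argument (compare [KKS]). Let $X'$ be a smooth complete toric variety whose fan refines the normal fan of $\Delta$. The map $x\mapsto x^{-1}L$ extends to a morphism $X'\to X$, written $z\mapsto M_z$. The variety $\{(z,u):u\in M_z\}$ is a vector bundle over $X'$ and is proper over $\mathbb C^m$. It contains $\mathcal I$ as the complement of a normal crossings divisor.

Its stratum over a torus orbit is the quotient of some $\{(x,u):F_u^\Gamma(x)=0\}$ by a subtorus. The projection of this stratum to $\mathbb C^m$ is a submersion exactly where $d_xF_u^\Gamma$ has rank $s$. By Thom's first isotopy lemma, $\mathcal I\to\mathbb C^m$ is locally trivial over the connected set $\mathbb C^m\setminus D$. In particular, $\delta=0$ there.

### 5.2 The defect is positive on each component

Let $Y$ be a component of $D$. We can choose a dense Zariski open subset $Y^\circ\subset Y$, consisting of smooth points of $D$, such that all $u\in Y^\circ$ satisfy:

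1. $\dim V_u\le d$, and $\delta(u)$ takes its generic value $e_Y$.
2. If $(u,\eta)\in W_0$, then $\eta$ vanishes on $T_uY$.

For the first condition, the preimage of $Y$ in the irreducible variety $\mathcal I$ has dimension at most $m+d-1$, and $\delta$ is constructible. For the second, every component of $W_0$ other than $\{\eta=0\}$ projects into $D$. Those that dominate $Y$ are conormal to $Y$ by Lemma 4. We remove from $Y^\circ$ the closures of the images of the others.

**Proposition 6.** $e_Y\ge1$.

*Proof.* Take a generic line $\ell(t)=\alpha+t\beta$. It meets $Y$ transversally at a point $\ell(t_0)\in Y^\circ$. Choose $t_1$ with $\ell(t_1)\notin D$. By Sard's theorem, the equations of
$$\mathcal I_\ell=\{(x,t)\in T\times\mathbb C:F_{\ell(t)}(x)=0\}$$
have independent differentials. For $i=0,1$, the set $U_i=\mathcal I_\ell\cap\{t\ne t_i\}$ is then smooth of pure dimension $d+1$. It is closed in the torus with coordinates $(x,t-t_i)$. Additivity of $\chi$ gives
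$$e_Y=(-1)^{d+1}\big(\chi(U_1)-\chi(U_0)\big).\tag{8}$$

Fix a generic $a\in\mathbb C^n$, and define $\eta$ by (5) with $\Gamma=\Delta$. Since $\mathcal I_\ell\times\mathbb C^s$ is smooth of dimension $n+1$, the set
$$K=\{(x,t,\lambda)\in\mathcal I_\ell\times\mathbb C^s:\mu(\ell(t),\eta)=a\}$$
is a smooth curve, possibly disconnected. Let $\overline K$ be its smooth completion, and put $h=\eta(\beta)=\lambda\cdot F_\beta(x)$.

By Lagrange multipliers and (6), the zeros of $\omega_a+\kappa\,dt/(t-t_i)$ on $U_i$ correspond bijectively, for $\kappa\neq0$, to the points of $K$ with $(t-t_i)h=\kappa$. For generic $\kappa$, their number is the number of poles of $(t-t_i)h$ on $\overline K$, counted with order. So the critical point theorem and (8) give
$$e_Y=\#\{\text{poles of }(t-t_1)h\}-\#\{\text{poles of }(t-t_0)h\}.\tag{9}$$

Consider the contribution of a point $P\in\overline K$ to (9).

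* If $t(P)\notin\{t_0,t_1\}$, including the case $t(P)=\infty$, then $(t-t_1)/(t-t_0)$ is a unit at $P$. The contribution is zero.
* If $t(P)=t_1$, then $\eta$ is bounded near $P$ by Proposition 5. The contribution is zero.
* If $t(P)=t_0$, the contribution is nonnegative. It is positive if $h$ has a pole at $P$.

It remains to find a pole of $h$ over $t_0$. By Lemma 1(a) and Proposition 5, some coordinate $\eta_j$ has an equation (2) in which $q_0$ vanishes identically on $Y\times\mathbb C^n$. By coprimality, some $q_i$ does not. As $\ell$ and $a$ are generic, $q_i(\ell(t_0),a)\ne0$. So the roots of (2) at $(\ell(t),a)$ are unbounded as $t\to t_0$.

Since $\mathcal I\times\mathbb C^s$ dominates $W$, genericity also ensures that, for all but finitely many $t$, these roots are values of $\eta_j$ at points of $K$ over $t$. Hence $\eta$ has a pole at some $P\in\overline K$ with $t(P)=t_0$.

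Let $\eta^*\ne0$ be the leading coefficient of the Laurent expansion of the vector $\eta$ at $P$. Since $W$ is closed and stable under scaling of $\eta$, and $\mu=a$ on $K$, we have $(\ell(t_0),\eta^*)\in W_0$. By condition 2, the kernel of $\eta^*$ is the hyperplane $T_{\ell(t_0)}Y$. Transversality gives $\eta^*(\beta)\ne0$. Thus $h$ has a pole at $P$. ∎

### 5.3 Semicontinuity

Semicontinuity statements of the following kind are known; see [TW, MH]. We give a proof from three standard facts.

* On a local complete intersection of pure dimension $k$, a local system shifted by $[k]$ is perverse [Di, Theorem 5.1.20].
* For an affine morphism $f$, the functor $Rf_!$ preserves ${}^pD^{\ge0}$ (Artin's theorem; see [Di, §5.2]).
* For a perverse sheaf $\mathcal P$ on $T$ and a generic rank one local system $\mathcal L$, we have $H^i_c(T,\mathcal P\otimes\mathcal L)=0$ for $i\neq0$ [GL, Kr].

**Lemma 7.** *If $u\in Y$ and $\dim V_u\le d$, then $\delta(u)\ge e_Y$.*

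*Proof.* Choose a smooth connected curve $S$, a point $o\in S$, and a morphism $S\to Y$ sending $o$ to $u$ and $S\setminus\{o\}$ into $Y^\circ$. Let $f:\mathcal V\to S$ be the pull-back of $\mathcal I$. It is an affine morphism. After shrinking $S$ around $o$, it is topologically locally trivial over $S\setminus\{o\}$ [Ve, Corollaire 5.1].

All fibres have dimension at most $d$ and are defined by $s$ equations. So $\mathcal V$ and its nonempty fibres are local complete intersections, of pure dimensions $d+1$ and $d$ respectively.

Fix $o'\ne o$. Choose $\mathcal L$ such that $H_c^i(\mathcal V_z,\mathcal L)=0$ for $i\ne d$ and $z\in\{o,o'\}$. By base change and local triviality,
$$Rf_!\big(\mathcal L|_{\mathcal V}[d+1]\big)=\mathcal G[1],$$
where $\mathcal G$ is a sheaf that is locally constant away from $o$. Its stalk at $z$ has dimension $(-1)^d\chi(\mathcal V_z)$.

Since $\mathcal G[1]\in{}^pD^{\ge0}$, the sheaf $\mathcal G$ has no nonzero sections supported at $o$. So $\mathcal G_o$ injects into a nearby stalk. This gives $(-1)^d\chi(V_u)\le N-e_Y$. ∎

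### 5.4 Conclusion

Lemma 3 and Propositions 5 and 6 prove the first assertions of Theorem B. Section 5.1 gives (a)⇒(b). The implications (b)⇒(c) and (b)⇒(d)⇒(e) are immediate.

Suppose that $u\in D$, and let $Y$ be a component through $u$. Every neighbourhood of $u$ contains points with defect $0$ and points with defect $e_Y>0$, so (c) fails. By Lemma 7, (e) fails too. ∎

We have also proved that
$$\dim V_u\le d\quad\Longrightarrow\quad(-1)^d\chi(V_u)\le N.\tag{10}$$

## 6. Proof of Theorem C

For $v\in\mathbb Z^m_{>0}$, put $u(t)=(\alpha_j+\beta_jt^{v_j})_j$. Then
$$F^v_{\alpha,\beta}(x,t)=F_{u(t)}(x)$$
is a vertical system on $T\times\mathbb C^*$ with parameters $(\alpha,\beta)$. Each column $\gamma_j$ occurs twice, with exponents $(b_j,0)$ and $(b_j,v_j)$. Its polytopes are therefore the $\Delta_i^v$. It is consistent, and $\dim\Delta_s^v=n+1$.

Let $V^v_{\alpha,\beta}$ be its zero set, and suppose that the curve $u(t)$ is not contained in $D$. Project to the $t$-coordinate. Using §5.1 and $\chi(\mathbb C^*)=0$, we get
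$$(-1)^{d+1}\chi(V^v_{\alpha,\beta})=\sum_{t\in\mathbb C^*}\delta(u(t)).\tag{11}$$

**(i)** Let $(\alpha,\beta)$ be generic. The curve $u(t)$ is then a generic translate. So it meets $D$ only in the sets $Y^\circ$, it does so transversally, and $u(0)\notin D$. By the definition of $E$, the right side of (11) is
$$\deg_tE(u(t))=\max_{\nu\in\operatorname{Newt}E}\langle v,\nu\rangle.$$
The left side is given by formula (1) for $F^v$. This proves the stated identity.

Since $D$ is a cone, $E$ is homogeneous. Its Newton polytope thus lies in a hyperplane $\sum\nu_j=\text{const}$. Such a polytope is determined by the values of its support function on $\mathbb Z^m_{>0}$.

**(ii)** The lower bounds are Proposition 6 and Lemma 7. For the upper bound, take a generic line through $u$. Parametrize it as $\alpha+t\beta$ with $\alpha\notin D$ and $\alpha+\beta=u$.

Away from $u$, this line avoids $D\setminus\bigcup Y^\circ$, which has dimension at most $m-2$. It also meets each $Y^\circ$ transversally away from $u$, by generic smoothness of the projection from $u$. The restriction of $E$ to the line has degree $\deg E$ and vanishes at $u$ to order $\operatorname{mult}_uE$. Hence, for $v=(1,\dots,1)$, the right side of (11) equals
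$$\delta(u)+\deg E-\operatorname{mult}_uE .$$

All fibres over the line have dimension at most $d$, so $\dim V^v_{\alpha,\beta}\le d+1$. Apply (10) to the system $F^v$. The left side of (11) is at most its generic value, which is $\deg E$ by part (i). Therefore $\delta(u)\le\operatorname{mult}_uE$. ∎

For $v=(1,\dots,1)$, each $P_i^v$ is the sum of $P_i$ and a vertical unit segment. Multilinearity then gives
$$\deg E=\sum_{k_j\ge1,\ k_1+\dots+k_s=n+1}\ \sum_{i=1}^sk_i\operatorname{MV}(P_1[k_1],\dots,P_i[k_i-1],\dots,P_s[k_s]).\tag{12}$$

## 7. Examples and Esterov's question

**The tangent bundle example of [Ch].** Consider
$$u_1x^{-1}y+u_2x^{-1}=u_5x+u_6y=u_3xy^{-1}+u_4y^{-1}.$$
Here $N=3$, and $\Delta$ is a triangle of normalized area $9$. Formula (12) gives $\deg E=\operatorname{MV}(\Delta,\Delta)+2N=15$.

The solutions are the eigenvectors $(x,y,1)$, with $xy\neq0$, of the matrix with rows $(0,u_1,u_2)$, $(u_3,0,u_4)$, $(u_5,u_6,0)$. So $D$ contains the zero sets of the three edge resultants found in [Ch], and of the discriminant of the characteristic polynomial. These four polynomials are irreducible, and their degrees sum to $15$. Hence, up to a scalar,
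$$E=(u_1u_5^2-u_3u_6^2)(u_2u_3^2-u_5u_4^2)(u_4u_1^2-u_6u_2^2)(4p^3-27q^2),$$
where $p=u_1u_3+u_2u_5+u_4u_6$ and $q=u_1u_4u_5+u_2u_3u_6$.

**The dimension condition in Theorem B(e) is needed.** Three general affine-linear equations in three variables have $N=1$. Specialize all three to $1+x+y+z=0$. The zero set is then the complement of four general lines in $\mathbb P^2$, which also has Euler characteristic $1$.

**Esterov's question.** In [E3, §2.1], Esterov asks for the Newton polytope of the bifurcation set of an engineered complete intersection. He also asks whether its union with the discriminant, the closure of the set of systems with a singular solution, has pure codimension one. He refers to [E1] for the classical case. These two papers use different notions of bifurcation set, and we answer the purity question for both, for all consistent systems.

In the topological sense of [E1], the bifurcation set is $D$, and it contains the discriminant. Theorem B proves that it is pure, and Theorem C gives the Newton polytope, with multiplicities assigned as in [E1].

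In the tropical sense of [E3], the bifurcation set is the set where one of the subsystems $F_1=\dots=F_i=0$ has a nongeneric tropical cycle. By Theorem A it is a union of resultant hypersurfaces, so it too is pure. Its union with the discriminant need not be pure, however. For the single equation
$$(u_1+u_2x+u_3y)+z(u_4+u_5x+u_6y)=0,$$
the tropical bifurcation set is $\{u_1\cdots u_6=0\}$. The discriminant is the variety of $2\times3$ matrices of rank at most one. It has codimension two and is not contained in that hypersurface. Purity is restored by including the singular solutions of the truncated systems, as $D$ does.
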